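\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathtools,bbm,titlesec,enumitem,xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremintro}{Theorem}
\newtheorem*{corollaryintro}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\C}{\mathcal{C}}
\newcommand{\ZC}{\mathcal{Z}(\mathcal{C})}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\FP}{\mathrm{FPdim}}

\titleformat{\section}[runin]
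  {\normalfont\large\bfseries}{\thesection.}{1em}{}
\titlespacing{\section}{0pt}{1.5ex plus .1ex minus .2ex}{1em}

\title{The multiplicity of a Haagerup--Izumi fusion category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\C$ be a fusion category whose simple objects are the elements $g$ of a finite group $G$ and the objects $g\rho$, where $\rho$ is self-dual and $\rho\otimes\rho$ is the sum of the unit and $m\geq1$ copies of every $g\rho$. We prove that if $G$ has odd order, then $m=1$, the group $G$ is abelian, and $\rho$ inverts it. This settles the multiplicity problem for M.\ Izumi's quadratic categories in odd order. For groups of arbitrary order we prove that $m\leq2$ unless every odd prime factor of $m^2|G|^2+4$ is repeated.
\end{abstract}

\vspace{5 mm}

\section{Introduction}\label{sec:intro}

Let $G$ be a finite group, $\tau$ an automorphism of $G$ with $\tau^2=1$, and $m$ a positive integer. Following M.\ Izumi \cite{Iz18}, we say that a complex fusion category $\C$ is of \emph{type $(G,\tau,m)$} if its simple objects are the invertible objects $g\in G$ and the $|G|$ distinct objects $g\rho$, where
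\begin{equation}\label{eq:rules}
\rho^\ast\cong\rho,\qquad \rho\otimes g\cong\tau(g)\otimes\rho,\qquad \rho\otimes\rho\cong\one\oplus\bigoplus_{g\in G}m\cdot g\rho .
\end{equation}
When $G$ is abelian, $\tau$ is inversion and $m=1$, these are the Haagerup--Izumi fusion rules, which are realized for many groups \cite{Iz01,EG,Iz18,GSY}. The even part of the 2D2 subfactor has $G=\Z/2$ and $m=2$. The \emph{multiplicity problem} asks which values of $m$ can occur.

For the trivial group, V.\ Ostrik proved that $m=1$ \cite{Os03}. For $G=\Z/2$ the unitary case belongs to the classification of C.\ Edie-Michell, M.\ Izumi and D.\ Penneys \cite{EIP}. Izumi showed that if $|G|$ and $m$ are both odd, then $G$ is abelian and $\tau$ is inversion \cite[Section 2]{Iz18}. Multiplicity bounds for related fusion rules have mostly been found one group at a time, by estimating sums of twists in the Drinfeld center \cite{La,Os15,EIP,MY}. Those estimates weaken as the group grows. We solve the problem for all groups of odd order at once.

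\begin{theoremintro}[Theorem~\ref{thm:odd}]
Let $\C$ be a fusion category of type $(G,\tau,m)$ with $|G|$ odd. Then $m=1$, the group $G$ is abelian, and $\tau$ is inversion.
\end{theoremintro}

No unitary or pivotal structure is assumed. For groups of even order we obtain a bound which does not depend on the group, under an arithmetic hypothesis.

\begin{theoremintro}[Theorem~\ref{thm:tame}]
Let $\C$ be a fusion category of type $(G,\tau,m)$, and suppose that some odd prime divides $m^2|G|^2+4$ exactly once. Then $m\leq2$.
\end{theoremintro}

\begin{corollaryintro}[Corollary~\ref{cor:density}]
For each $m\geq3$, the orders of the groups $G$ which admit a fusion category of type $(G,\tau,m)$ form a set of even integers of density zero.
\end{corollaryintro}

The 2D2 category shows that the bound $2$ cannot be lowered. We do not settle the even order case completely, because the hypothesis of Theorem~\ref{thm:tame} can fail. For example, $m|G|=1364$ gives $m^2|G|^2+4=2^2\cdot5^3\cdot61^2$.

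\par The proofs take place in the representation of $\SL(\Z/N)$ attached to $\ZC$ \cite{NS10,DLN}. The dimension character and its Galois conjugate correspond to two simple objects $\one$ and $A$ of $\ZC$, and we follow the vector $v=\e_\one-\e_A$ under the factor of $\SL(\Z/N)$ at one prime $\ell$. A bound of A.\ Schopieray \cite[Lemma 4.1]{Sch} limits the size of the resulting vector on the objects whose twist has order prime to $\ell$. We show that the coordinates of this vector have only powers of $\ell$ as denominators (Lemma~\ref{lem:integral}). When $\ell$ divides $m^2|G|^2+4$ to a small power, they are then too coarse to leave any freedom.

This suffices for Theorem~\ref{thm:tame}, and for Theorem~\ref{thm:odd} unless $4\mid m$. In that case the prime $2$ singles out four simple objects of $\ZC$, and Frobenius--Schur indicators give an exact equation between their dimensions (Proposition~\ref{prop:order}). This equation is modeled on the formulas for the order of a finite group obtained by counting pairs of involutions, which go back to R.\ Brauer and K.\ Fowler \cite{BF}.

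\par Section~\ref{sec:prelim} introduces the objects $\one$ and $A$, and Section~\ref{sec:rep} proves the integrality statements. Section~\ref{sec:oddprime} treats an odd prime and proves Theorem~\ref{thm:tame}. Section~\ref{sec:two} treats the prime $2$, and Section~\ref{sec:thm} deduces Theorem~\ref{thm:odd} and Corollary~\ref{cor:density}. Section~\ref{sec:example} illustrates both arguments.

\section{The two dimension characters}\label{sec:prelim}

Throughout, $\C$ is of type $(G,\tau,m)$, and
\begin{equation}
n:=|G|,\qquad M:=mn,\qquad \delta:=\sqrt{M^2+4},\qquad d:=\tfrac12(M+\delta).
\end{equation}
The number $d=\FP(\rho)$ is an irrational unit with $1/d=\frac12(\delta-M)$. We put $D:=\FP(\C)=n(1+d^2)=nd\delta$. The first lemma is in the spirit of J.\ Thornton's work \cite{Th}; we include its short proof.

\begin{lemma}\label{lem:pu}
Some Galois conjugate of $\C$ is pseudo-unitary.
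\end{lemma}

\begin{proof}
Let $r>0$ be the square root of the squared norm of $\rho$. In the sphericalization of $\C$ \cite[Remark 3.1]{ENO}, every lift of an object $g\rho$ has dimension $\pm r$. So~\eqref{eq:rules} gives $r^2=1+M'r$ for an integer $M'$ with $|M'|\leq M$. Hence $r$ is a unit and
\begin{equation}
\dim(\C)^2=n^2(1+r^2)^2=n^2r^2(M'^2+4).
\end{equation}
The ratio $\dim(\C)/D$ is an algebraic integer \cite[Proposition 8.22]{ENO}, so $M^2+4$ divides $M'^2+4$. Thus $|M'|=M$ and $r=d^{\pm1}$, and $\dim(\C)$ is a Galois conjugate of $D$.
\end{proof}

Galois conjugation preserves the type. We therefore assume from now on that $\C$ is spherical, with dimensions equal to the Frobenius--Perron dimensions \cite[Proposition 8.23]{ENO}.

Let $V$ be the Hilbert space with orthonormal basis $\e_Y$ indexed by the simple objects of $\ZC$. Inner products are linear in the second variable. Let $s$ be the normalized $S$-matrix of $\ZC$, let $T=\mathrm{diag}(\theta_Y)$ be its twist matrix, and let $C$ be its duality matrix. Put
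\begin{equation}
x:=s\,\e_\one,\qquad\text{so that}\qquad x_Y=\dim(Y)/D>0 .
\end{equation}
The numbers $1/x_Y$ and $s_{Y,Z}/x_Y$ are algebraic integers. Indeed, $s_{Y,Z}/x_Y$ is an eigenvalue of a fusion matrix, and $1/x_Y^2=\sum_Z|s_{Y,Z}/x_Y|^2$.

Write $F:\ZC\to\C$ for the forgetful functor. For a simple object $X$ of $\C$, let $[I(X)]\in V$ be the vector of multiplicities $[F(Y):X]$. The Frobenius--Schur indicators of $X$ are given by \cite[Theorem 4.1]{NS07}
\begin{equation}\label{eq:ind}
\nu_j(X)=\langle x,T^j[I(X)]\rangle .
\end{equation}

Let $\sigma$ be the nontrivial automorphism of $\Q(\delta)$. The character $\sigma(\dim)$ of the Grothendieck ring corresponds to a simple object $A\neq\one$ of $\ZC$ with $\theta_A=1$ \cite[Section 2]{Os15}. Its row of the $S$-matrix is $s_{A,Y}=\sigma(x_Y)$ \cite[Lemma 2.1]{Sch}. Set
\begin{equation}
u:=\e_\one+\e_A,\qquad v:=\e_\one-\e_A,\qquad c_Y:=\sum_{g\in G}[F(Y):g],\qquad a_Y:=\sum_{g\in G}[F(Y):g\rho].
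\end{equation}

\begin{lemma}\label{lem:rows}
For every simple object $Y$ of $\ZC$,
\begin{equation}\label{eq:rows}
(su)_Y=\frac{c_Y}{n}\qquad\text{and}\qquad(sv)_Y=\frac{2a_Y-Mc_Y}{n\delta}.
\end{equation}
In particular $\langle v,su\rangle=0$ and $(sv)_\one=-(sv)_A=-m/\delta$. If the order of $\theta_Y$ has a prime factor not dividing $n$, then $c_Y=0$ and $x_Y=a_Y/(n\delta)$.
\end{lemma}

\begin{proof}
We have
\begin{equation}
x_Y=\frac{c_Y+a_Yd}{nd\delta}=\frac{c_Y}{2n}+\frac{2a_Y-Mc_Y}{2n\delta}.
\end{equation}
Since $su=x+\sigma(x)$ and $sv=x-\sigma(x)$, this gives~\eqref{eq:rows}. The values at $\one$ and $A$ follow from $c_\one=1$, $a_\one=0$ and $x_A=\sigma(x_\one)$.

Let $N_0$ be the Frobenius--Schur exponent of the pointed subcategory of $\C$. Its prime factors divide $n$ \cite[Theorem 3.9]{BNRW}, and $\nu_{N_0}(g)=1$ for every $g\in G$. By~\eqref{eq:ind},
\begin{equation}
\sum_Y[F(Y):g]\,x_Y\,\theta_Y^{N_0}=1=\sum_Y[F(Y):g]\,x_Y .
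\end{equation}
All $x_Y$ are positive, so $\theta_Y^{N_0}=1$ whenever $c_Y\neq0$.
\end{proof}

\section{The representation}\label{sec:rep}

Let $N$ be the order of $T$, and let $\sigma_b$ be the automorphism $\zeta_N\mapsto\zeta_N^b$ of $\Q(\zeta_N)$. Put
\begin{equation}
\fs=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \ft=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad h_b=\begin{pmatrix}b&0\\0&b^{-1}\end{pmatrix}.
\end{equation}
We use the following results.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item There is a unitary representation $\pi$ of $\SL(\Z/N)$ on $V$ with $\pi(\fs)=s$, $\pi(\ft)=T$ and $s^2=C$. Its matrices have entries in $\Q(\zeta_N)$ \cite{NS10}.
\item We have $\sigma_b(s)=\pi(h_b)s$ and $\sigma_b(T)=T^b$ \cite{DLN}. Equivalently, $\sigma_b(\pi(\gamma))=\pi(\gamma')$, where $\gamma'$ is the conjugate of $\gamma$ by $\mathrm{diag}(b,1)$.
\item Every vector $\pi(\gamma)[I(X)]$ has algebraic integer coordinates. More precisely, for coprime $j\geq1$ and $l$ there is $\gamma\in\SL(\Z)$, with upper right entry $\pm l$ and independent of $X$, such that the $Y$-coordinate of $\pi(\gamma)[I(X)]$ is the generalized indicator $\nu^Y_{j,l}(X)$. This is the trace of an operator on $\mathrm{Hom}(F(Y),X^{\otimes j})$ whose $j$th power is the scalar $\theta_Y^{-l}$. These statements hold for the center of any spherical fusion category \cite[Sections 2 and 5]{NS10}.
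\item We have $\pi(h_b)u=u$ and $\pi(h_b)v=\chi(b)v$, where $\chi$ is the quadratic Dirichlet character of the field $\Q(\delta)$ \cite[Lemma 3.1]{Sch}.
\end{enumerate}

For a prime $\ell$, write $\SL(\Z/N)=\Gamma_\ell\times\Gamma_{\ell'}$, where the modulus of $\Gamma_\ell$ is a power of $\ell$ and that of $\Gamma_{\ell'}$ is prime to $\ell$. Accordingly $s=s_\ell s_{\ell'}$, $T=T_\ell T_{\ell'}$ and $\chi=\chi_\ell\chi_{\ell'}$. Each factor is generated by its components of $\ft$ and $\fs\ft\fs^{-1}$.

By (R2), the entries of the matrices in either factor lie in the cyclotomic field of the corresponding modulus. The matrices $s_\ell$ and $s_{\ell'}$ are symmetric. This is because transposition corresponds under $\pi$ to the anti-automorphism exchanging the diagonal entries, which fixes $\fs$ and $\ft$.

Let $P_\ell$ be the orthogonal projection onto the vectors fixed by $T_\ell$. Schopieray's bound \cite[Lemma 4.1]{Sch}, applied to $v$, reads as follows.
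\begin{enumerate}[label=\textup{(R\arabic*)},start=5]
\item If $\chi_\ell$ is nontrivial of conductor $\ell^c$, then $\|P_\ell s_\ell v\|^2\leq\ell^{-c}\|v\|^2=2\ell^{-c}$.
\end{enumerate}
Finally, for any modulus and any unit $j$ we have the matrix identity
\begin{equation}\label{eq:bruhat}
\fs^{-1}\ft^j\fs=\ft^{-1/j}\,h_{-1/j}\,\fs\,\ft^{-1/j}.
\end{equation}

The next lemma is immediate when $p$ is prime to $D$, a case exploited in \cite[Lemma 4.1]{MSY}. In general we use the indicators as a lift of Frobenius, as in the familiar arguments with $\delta$-rings.

\begin{lemma}\label{lem:integral}
Let $\fp$ be a prime of $\Q(\zeta_N)$ above $p$. Then every matrix in $\pi(\Gamma_{p'})$ is $\fp$-integral.
\end{lemma}

\begin{proof}
Let $N'$ be the modulus of $\Gamma_{p'}$, and let $N_X$ be the fusion matrix of a simple object $X$ of $\mathcal{B}:=\ZC$. The center of $\mathcal{B}$ is $\mathcal{B}\boxtimes\mathcal{B}^{\mathrm{rev}}$. Its representation is $\pi\otimes\bar\pi$, that is, conjugation by $\pi$ on matrices, and the vector $[I(X)]$ becomes the matrix $N_XC$.

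Apply (R3) to $\mathcal{B}$ with $j=p$ and $l=N'$. The operators occurring there have $p$-power order, so their traces are congruent modulo $\fp$ to the dimensions of the spaces on which they act. Since $C$ commutes with $\pi$, we obtain an element $\gamma$, lower triangular modulo $N'$, such that
\begin{equation}\label{eq:frob}
\pi(\gamma)N_X\pi(\gamma)^{-1}\equiv N_X^{\,p}\pmod\fp\qquad\text{for all simple }X .
\end{equation}

Put $L:=sT_{p'}s^{-1}$. By the Verlinde formula, each power of $L$ is a linear combination of the $N_X$. The coefficients are the entries of its column at $\one$, so they lie in $\Q(\zeta_{N'})$. Let $k\geq0$ be minimal such that $p^kL^i$ is $\fp$-integral for all $i$, and suppose $k\geq1$. Then
\begin{equation}
(p^kL^i)^p=p^{k(p-1)}\cdot p^kL^{ip}\equiv0\pmod\fp .
\end{equation}
Write $p^kL^i=\sum_Xb_XN_X$, and let $\phi$ be the Frobenius automorphism of $\Q(\zeta_{N'})$ at $p$. The $N_X$ commute, so~\eqref{eq:frob} gives
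\begin{equation}
0\equiv\sum_X\phi(b_X)N_X^{\,p}\equiv p^k\,\pi(\gamma)\phi(L)^i\pi(\gamma)^{-1}\pmod\fp .
\end{equation}
Now $L$ is the image of a lower unipotent element of $\Gamma_{p'}$. By (R2) and the shape of $\gamma$, we have $\pi(\gamma)\phi(L)\pi(\gamma)^{-1}=L^f$ with $f$ prime to $N'$. Hence $p^kL^i\equiv0\pmod\fp$ for all $i$. As $p$ is unramified in $\Q(\zeta_{N'})$, every $p^{k-1}L^i$ is $\fp$-integral, which contradicts the choice of $k$.

So $L$ is $\fp$-integral. Together with $T_{p'}$, it generates the finite group $\pi(\Gamma_{p'})$.
\end{proof}

\begin{lemma}\label{lem:y}
Let $\ell$ be a prime not dividing $n$, let $\ell^e$ be the exact power of $\ell$ dividing $\delta^2$, and put $y:=s_\ell v$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The group $\Gamma_\ell$ fixes $u$, and $y_A=-y_\one$.
\item For every unit $b$ we have $\sigma_b(y)=\chi_\ell(b)y$. In particular every $|y_Y|^2$ is rational.
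\item The coordinates of $\frac12\ell^{e/2}(y+u)$ are algebraic integers.
\item $P_\ell y\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $T_\ell$ fixes $u$, and it fixes $su$ by Lemma~\ref{lem:rows}. So both generators of $\Gamma_\ell$ fix $u$. Then $\langle u,y\rangle=\langle u,v\rangle=0$, which proves (a). Part (b) follows from (R2), (R4) and $h_b\fs=\fs h_b^{-1}$.

For (c), note that $\frac12(y+u)=s_\ell\e_\one$. By Lemma~\ref{lem:integral} this vector is integral at the primes not above $\ell$. Since $D\,s\e_\one=\sum_X\dim(X)[I(X)]$, the vector $D\,s_\ell\e_\one$ is integral by (R3). Finally $D=nd\delta$, and $nd$ is a unit at the primes above $\ell$.

For (d), we have $\langle s_{\ell'}^{-1}v,y\rangle=\langle v,sv\rangle=-2m/\delta\neq0$, and $T_\ell$ fixes $s_{\ell'}^{-1}v$.
\end{proof}

\section{The local computation at an odd prime}\label{sec:oddprime}

\begin{theorem}\label{thm:tame}
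Let $\C$ be a fusion category of type $(G,\tau,m)$, and suppose that an odd prime $\ell$ divides $m^2|G|^2+4$ exactly once. Then $m\leq2$.
\end{theorem}

\begin{proof}
The prime $\ell$ does not divide $n$, and $\chi_\ell$ is the Legendre symbol. Put $y=s_\ell v$. By Lemma~\ref{lem:y},
\begin{equation}\label{eq:coarse}
|y_\one|^2\in\tfrac1\ell\Z,\qquad\text{and}\qquad|y_Y|^2\in\tfrac4\ell\Z\quad\text{for }Y\neq\one,A .
\end{equation}

\noindent\emph{Trivial twist.} By (R5) we have $\|P_\ell y\|^2\leq2/\ell$, and $P_\ell y\neq0$. So~\eqref{eq:coarse} forces $P_\ell y=\lambda v$ with $|\lambda|^2=1/\ell$. By~\eqref{eq:bruhat} and (R4),
\begin{equation}\label{eq:compress}
P_\ell\,s_\ell^{-1}T_\ell^j\,y=\chi_\ell(-j)\lambda\,v\qquad\text{for }\ell\nmid j .
\end{equation}

\noindent\emph{Nontrivial twist.} Let $\mu(\zeta)$ be the squared norm of the component of $y$ in the $\zeta$-eigenspace of $T_\ell$. Then $\mu(1)=2/\ell$, and~\eqref{eq:compress} gives
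\begin{equation}
\sum_\zeta\mu(\zeta)\zeta^j=2\chi_\ell(-j)\lambda\qquad\text{for }\ell\nmid j .
\end{equation}
Multiply by $\chi_\ell(j)$ and average over the units $j$. Only the $\zeta$ of order exactly $\ell$ survive. They fall into two orbits under $\zeta\mapsto\zeta^{b^2}$, and the two orbits contribute opposite Gauss sums of absolute value $\sqrt\ell$. If $\mu_+$ and $\mu_-$ are the total masses of these orbits, then
\begin{equation}
|\mu_+-\mu_-|=\frac{\ell-1}{\sqrt\ell}\cdot2|\lambda|=2-\frac2\ell=\|y\|^2-\mu(1).
\end{equation}
So all the mass outside $\zeta=1$ lies on one orbit, and $T_\ell^\ell y=y$.

The diagonal matrices of $\Gamma_\ell$ fix $y$ up to sign and conjugate $T_\ell$ to the powers $T_\ell^{b^2}$. Hence each of the $(\ell-1)/2$ points of that orbit has mass $4/\ell$. By~\eqref{eq:coarse}, the component of $y$ at such a point is $y_Y\e_Y$ for a single simple object $Y$, and $|y_Y|=2/\sqrt\ell$. Fix such a $Y$.

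\noindent\emph{The dimension of $Y$.} For $0\leq j<\ell$ we have $P_\ell s_\ell^{-1}T_\ell^jy=\lambda_jv$ for some scalar $\lambda_j$, by~\eqref{eq:compress} and with $\lambda_0=1$. The vector $s_{\ell'}v$ is fixed by $T_\ell$, so
\begin{equation}
\langle T_\ell^jy,sv\rangle=\bar\lambda_j\langle v,s_{\ell'}v\rangle\qquad\text{and}\qquad\langle T_\ell^jy,y\rangle=2\bar\lambda_j .
\end{equation}
With $\eta:=\frac12\langle v,s_{\ell'}v\rangle$, the vector $sv-\eta y$ is therefore orthogonal to every eigencomponent of $y$. In particular it is orthogonal to $v$ and to $\e_Y$. This gives $-2m/\delta=2\eta\lambda$ and $(sv)_Y=\eta y_Y$, so $|(sv)_Y|=2m/\delta$.

The order of $\theta_Y$ is divisible by $\ell$, so $c_Y=0$ and $x_Y=\frac12(sv)_Y=m/\delta$. Since $1/x_Y$ is an algebraic integer, $m^2$ divides $m^2n^2+4$. Hence $m\leq2$.
\end{proof}

\section{The local computation at $2$}\label{sec:two}

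In this section $n$ is odd. Put
\begin{equation}
\nu:=\sum_{g\in G}\nu_2(g\rho).
\end{equation}
The indicator $\nu_2$ is $\pm1$ on self-dual simple objects and $0$ on the others. Duality is an involution on the $n$ objects $g\rho$, so $\nu$ is odd and $|\nu|\leq n$. The only self-dual element of $G$ is $\one$.

By~\eqref{eq:rows}, we have $\sum_g[I(g)]=n\,su$ and $\sum_g[I(g\rho)]=\frac12n(\delta\,sv+M\,su)$. So~\eqref{eq:ind} with $j=2$ gives
\begin{equation}\label{eq:nu}
\langle\e_\one,s^{-1}T^2s\,u\rangle=\frac1n\qquad\text{and}\qquad\langle\e_\one,s^{-1}T^2s\,v\rangle=\frac{2\nu-M}{n\delta}.
\end{equation}

The first proposition is the counterpart of a computation for near-group categories in \cite[Theorem 3.9]{SWY}.

\begin{proposition}\label{prop:modd}
If $m$ is odd, then $m=1$ and every $g\rho$ is self-dual.
\end{proposition}

\begin{proof}
The norm of $D=nd\delta$ is odd, so $N$ is odd by the Cauchy theorem \cite[Theorem 3.9]{BNRW}. By~\eqref{eq:bruhat} with $j=2$ and (R4), the second number in~\eqref{eq:nu} is $\pm(sv)_\one=\mp m/\delta$. Thus $\nu=0$ or $\nu=M$. As $\nu$ is odd and $|\nu|\leq n$, we get $\nu=M=n$.
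\end{proof}

\begin{proposition}\label{prop:m2}
We have $m\not\equiv2\pmod4$.
\end{proposition}

\begin{proof}
Otherwise $\delta^2$ is $8$ times an odd number, and $\chi_2$ has conductor $8$. By Lemma~\ref{lem:y}(b) and (c), every coordinate of $y=s_2v$ satisfies $|y_Y|^2\in\frac12\Z$. But $\|P_2y\|^2\leq\frac14$ by (R5). So $P_2y=0$, contrary to Lemma~\ref{lem:y}(d).
\end{proof}

For the rest of the section assume that $4\mid m$. Then $(\delta/2)^2\equiv1\pmod4$, so $\chi_2$ is trivial. We abbreviate $s':=s_{2'}$.

\begin{lemma}\label{lem:block}
The integer $N$ is twice an odd number. There are self-dual simple objects $Y_\pm\neq\one,A$ of $\ZC$, with twists $\pm1$ and $c_{Y_\pm}=0$, and there are signs $\epsilon_\pm$, such that the vectors
\begin{equation}
w_1:=\epsilon_+\e_{Y_+}+\epsilon_-\e_{Y_-}\qquad\text{and}\qquad w_2:=\epsilon_+\e_{Y_+}-\epsilon_-\e_{Y_-}
\end{equation}
have the following property. The matrix $s_2$ exchanges $v$ with $w_1$ and fixes $w_2$, while $T_2$ fixes $v$ and exchanges $w_1$ with $w_2$.
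\end{lemma}

\begin{proof}
By Lemma~\ref{lem:y}, the vector $w_1:=s_2v$ has rational integer coordinates. It has squared norm $2$ and is orthogonal to $u$.

Suppose $w_1=\pm v$. Then $\Gamma_2$ acts on $v$ by a character which is trivial on $\ft$, and hence trivial. So $\Gamma_2$ fixes $\e_\one$, and $x=s'\e_\one$ is integral at $2$ by Lemma~\ref{lem:integral}. This is false, since $x_\one=1/D$.

Hence $w_1$ is a signed sum of two basis vectors other than $\e_\one$ and $\e_A$. By~\eqref{eq:bruhat}, $\langle w_1,T_2w_1\rangle=\langle v,w_1\rangle=0$, so $T_2$ has opposite eigenvalues on these two vectors. One of the eigenvalues is $1$, by Lemma~\ref{lem:y}(d). This defines $Y_\pm$ and $\epsilon_\pm$, and $w_2=T_2w_1$. The matrices $T_{2'}$ and $C$ fix $v$ and commute with $s_2$, so they fix $w_1$. Therefore $\theta_{Y_\pm}=\pm1$, and both objects are self-dual.

We have $s_2w_1=s_2^2v=v$ because $\chi_2(-1)=1$. The relation $\fs\ft\fs=\ft^{-1}\fs\ft^{-1}$ gives $s_2w_2=T_2^{-1}w_1=w_2$. It follows that $T_2^2$ fixes $x=\frac12s'(u+w_1)$. No coordinate of $x$ vanishes, so $T_2^2=1$, and $N$ is twice an odd number.

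Finally $c_{Y_-}=0$ by Lemma~\ref{lem:rows}. The vector $su=s'u$ is fixed by $\Gamma_2$, so $\langle w_1,su\rangle=\langle v,su\rangle=0$. Thus $c_{Y_+}=0$ as well.
\end{proof}

In particular $\Gamma_2=\SL(\Z/2)$, the matrix $s_2$ is a rational symmetric involution, and $s'^2=C$. Let $\mathcal{F}$ be the set of simple objects on which $T_2$ acts by $-1$. Since $s'$ commutes with $T_2$, it preserves the span of $\mathcal{F}$. From $x=\frac12s'(u+w_1)$ and Lemma~\ref{lem:rows} we get
\begin{equation}\label{eq:column}
s'_{Z,Y_-}=2\epsilon_-x_Z=\frac{2\epsilon_-a_Z}{n\delta}\qquad\text{for all }Z\in\mathcal{F}.
\end{equation}
The next lemma adapts Burnside's argument that a group of odd order has only one real irreducible character.

\begin{lemma}\label{lem:real}
The object $Y_-$ is the only self-dual member of $\mathcal{F}$.
\end{lemma}

\begin{proof}
We first show that $a_Z$ is odd for every $Z\in\mathcal{F}$. If $a_Z$ is even, then $x_Z$ is integral at $2$, and so is $s\e_Z$. By Lemma~\ref{lem:integral}, the rational unit vector $s_2\e_Z=s'^{-1}s\e_Z$ is then integral at every prime. So it is a basis vector up to sign.

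Hence $\e_Z$ is an eigenvector of both $T_2$ and $s_2T_2s_2$, and spans a one-dimensional representation of $\Gamma_2$. These two elements are conjugate, so both act on $\e_Z$ by $-1$. But $s_2T_2s_2=sT_2s^{-1}$ fixes $x$. This gives $x_Z=0$, a contradiction.

Fix a prime $\fp$ above $2$. The matrix $s'$ is $\fp$-integral. By~\eqref{eq:column}, the numbers $s'_{Z,Y_-}$ with $Z\in\mathcal{F}$ are all congruent modulo $\fp$ to a single unit $\omega$. Let $Y\in\mathcal{F}$ be self-dual. Since $s'$ is symmetric,
\begin{equation}
\Bigl(\sum_{Z\in\mathcal{F}}s'_{Y,Z}\Bigr)^2\equiv\sum_{Z\in\mathcal{F}}s'_{Y,Z}s'_{Z,Y}=C_{Y,Y}=1\pmod\fp .
\end{equation}
Therefore
\begin{equation}
C_{Y,Y_-}=\sum_{Z\in\mathcal{F}}s'_{Y,Z}s'_{Z,Y_-}\equiv\omega\sum_{Z\in\mathcal{F}}s'_{Y,Z}\not\equiv0\pmod\fp ,
\end{equation}
and $Y=Y_-^\ast=Y_-$.
\end{proof}

\begin{proposition}\label{prop:order}
Put $\alpha:=-\epsilon_+a_{Y_+}$ and $\beta:=\epsilon_-a_{Y_-}$. Then $\{\alpha,\beta\}=\{\nu,M-\nu\}$, and
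\begin{equation}\label{eq:order}
(\nu^2-1)M+4\nu+\frac{M^2}{\alpha}=\pm4\beta .
\end{equation}
\end{proposition}

\begin{proof}
Put $z:=s^{-1}T^2x$. The component of $\fs^{-1}\ft^2\fs$ in $\Gamma_2$ is trivial, and~\eqref{eq:bruhat} applies to its component in $\Gamma_{2'}$. With (R4), this gives an integer $i$ and a sign $\kappa$ such that
\begin{equation}\label{eq:z}
z=\tfrac12T_{2'}^{\,i}\,(su+\kappa\,s'v).
\end{equation}
The factor $T_{2'}^{\,i}$ does not change the coordinates at $\one$, $A$ and $Y_\pm$.

\noindent\emph{Two linear relations.} The matrix $s_2T_2s_2$ fixes $x$ and sends $v$ to $w_2$. So $\langle v,x\rangle=\langle w_2,x\rangle$. Since $\langle v,x\rangle=(sv)_\one=-m/\delta$, this says that $\alpha+\beta=M$.

Next, $(s'v)_\one=\langle x,w_1\rangle=(\beta-\alpha)/(n\delta)$. Comparing~\eqref{eq:z} with~\eqref{eq:nu} at $\one$ gives $\kappa(\beta-\alpha)=2\nu-M$. Hence $\{\alpha,\beta\}=\{\nu,M-\nu\}$.

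\noindent\emph{Four coordinates of $z$.} We have $\langle u,s'v\rangle=\langle su,v\rangle=0$, so $(s'v)_A=-(s'v)_\one$. The vector $s'v$ is fixed by $T_2$, so $(s'v)_{Y_-}=0$ and
\begin{equation}
\epsilon_+(s'v)_{Y_+}=\langle w_1,s'v\rangle=\langle v,sv\rangle=-2m/\delta .
\end{equation}
Substituting in~\eqref{eq:z} and using~\eqref{eq:nu}, we find
\begin{equation}\label{eq:zvalues}
z_\one=\frac{\nu+1/d}{n\delta},\qquad z_A=\frac{d-\nu}{n\delta},\qquad|z_{Y_+}|=\frac{M}{n\delta},\qquad z_{Y_-}=0 .
\end{equation}
The coordinates of $x$ at $\one$, $A$ and $Y_+$ are $1/d$, $d$ and $a_{Y_+}$, each divided by $n\delta$.

\noindent\emph{The indicators of the center.} Bantay's formula (\cite{Ba}, \cite[Theorem 7.5]{NS07}) states that
\begin{equation}
\nu_2(Y)=\sum_{U,W}N_{U,W}^Y\,x_Ux_W\,\theta_U^2\theta_W^{-2}.
\end{equation}
Insert the Verlinde formula, and use that $C$ fixes $T^2x$. The result is $\nu_2(Y)=\sum_Z\bar s_{Y,Z}\,f_Z$, where $f_Z:=|z_Z|^2/x_Z$. In other words $f=s\,\boldsymbol\nu$, where $\boldsymbol\nu:=(\nu_2(Y))_Y$.

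Now pair $f$ with $v-w_2=s_2(w_1-w_2)=2\epsilon_-s_2\e_{Y_-}$. By Lemma~\ref{lem:real} and~\eqref{eq:column},
\begin{equation}
f_\one-f_A-\epsilon_+f_{Y_+}+\epsilon_-f_{Y_-}=2\epsilon_-\sum_{Z\in\mathcal{F}}s'_{Y_-,Z}\,\nu_2(Z)=4\nu_2(Y_-)\,x_{Y_-}.
\end{equation}
Multiply by $n\delta$. The right side becomes $\pm4\beta$. By~\eqref{eq:zvalues}, the left side becomes
\begin{equation}
d(\nu+1/d)^2-\frac{(d-\nu)^2}{d}+\frac{M^2}{\alpha}=(\nu^2-1)(d-1/d)+4\nu+\frac{M^2}{\alpha},
\end{equation}
and $d-1/d=M$.
\end{proof}

\section{Groups of odd order}\label{sec:thm}

\begin{theorem}\label{thm:odd}
Let $\C$ be a fusion category of type $(G,\tau,m)$ with $|G|$ odd. Then $m=1$, the group $G$ is abelian, and $\tau$ is inversion.
\end{theorem}

\begin{proof}
Suppose first that $m$ is odd. By Proposition~\ref{prop:modd}, $m=1$ and every $g\rho$ is self-dual. Since $(g\rho)^\ast\cong\tau(g)^{-1}\rho$, the automorphism $\tau$ is inversion, and so $G$ is abelian.

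By Proposition~\ref{prop:m2}, it remains to exclude $4\mid m$. In that case $M\geq4|\nu|$, and we go through the solutions of~\eqref{eq:order}.
\begin{itemize}
\item \emph{The case $\alpha=M-\nu$ and $\beta=\nu$.} The positive number $(\nu^2-1)M+M^2/(M-\nu)$ must equal $-8\nu$. For $|\nu|\geq3$ it exceeds $8M$, which is too large. So $\nu=-1$ and $M^2=8(M+1)$, which has no integer solution.

\item \emph{The case $\alpha=\nu$ and $\beta=M-\nu$, with the sign $+$.} For $k:=M/\nu$, equation~\eqref{eq:order} reads $k^2+(\nu^2-5)k+8=0$. So $k$ is an integer dividing $8$. It is a multiple of $4$ because $\nu$ is odd. Then $\nu^2=5-k-8/k$ is one of $-1$, $11$, $-4$, $14$, and none of these is a square.

\item \emph{The case $\alpha=\nu$ and $\beta=M-\nu$, with the sign $-$.} Now~\eqref{eq:order} reads $k^2+(\nu^2+3)k=0$. Thus $\nu<0$ and
\begin{equation}\label{eq:family}
M=|\nu|(\nu^2+3),\qquad a_{Y_-}=|\nu|(\nu^2+4),\qquad\delta^2=(\nu^2+1)^2(\nu^2+4).
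\end{equation}
The number $1/x_{Y_-}=n\delta/a_{Y_-}$ is an algebraic integer. Hence so is
\begin{equation}
\frac{m}{x_{Y_-}}=\frac{(\nu^2+3)(\nu^2+1)}{\sqrt{\nu^2+4}} .
\end{equation}
So $\nu^2+4$ divides $(\nu^2+3)^2(\nu^2+1)^2$, which is congruent to $9$ modulo $\nu^2+4$. This forces $\nu^2=5$, which is impossible.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{cor:density}
For each $m\geq3$, the orders of the groups $G$ which admit a fusion category of type $(G,\tau,m)$ form a set of even integers of density zero.
\end{corollary}

\begin{proof}
These orders are even by Theorem~\ref{thm:odd}. Let $\ell\equiv1\pmod4$ be a prime not dividing $m$. There are $2(\ell-1)$ classes $n$ modulo $\ell^2$ for which $\ell$ divides $m^2n^2+4$ exactly once, and Theorem~\ref{thm:tame} excludes them. These conditions are independent for distinct primes. The product of the numbers $1-2(\ell-1)/\ell^2$ over all such $\ell$ is $0$.
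\end{proof}

\begin{note}
The oddness of $n$ is used in Section~\ref{sec:two} to know that $\Gamma_2$ fixes $u$, and to evaluate the indicators of the elements of $G$. For even $n$ the vector $s_2v$ need not be integral, and we have no analogue of Lemma~\ref{lem:real}. The cases left open are those in which $|G|$ is even and every odd prime factor of $m^2|G|^2+4$ is repeated.
\end{note}

\section{Examples}\label{sec:example}

We first apply the proof of Theorem~\ref{thm:tame} to two categories that exist. For the Haagerup category we have $n=3$, $m=1$ and $\ell=\delta^2=13$. The proof produces six simple objects of $\ZC$, whose twists run through one square class of primitive $13$th roots of unity. They have $x_Y=1/\sqrt{13}$, hence dimension $3d$, in agreement with \cite{Iz01}.

For the even part of 2D2 we have $n=m=2$, $\delta^2=20$ and $\ell=5$. The proof produces two simple objects with $x_Y=m/\delta=1/\sqrt5$, hence of dimension $4d=8+4\sqrt5$. Here $1/x_Y=\sqrt5$ is an algebraic integer precisely because $m$ divides $2$.

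Next we follow Section~\ref{sec:two} for a fusion ring that survives until the last step. Take $G=\Z/3$ with inversion and $m=12$, so that $M=36$ and $\delta=10\sqrt{13}$. Suppose that $\nu_2(g\rho)=-1$ for all $g$, so that $\nu=-3$. The linear relations of Proposition~\ref{prop:order} allow $\alpha=-3$ and $\beta=39$. This corresponds to simple objects $Y_+$ and $Y_-$ of dimensions $3d$ and $39d$. Equation~\eqref{eq:order} holds, since
\begin{equation}
8\cdot36-12-\frac{36^2}{3}=-156=-4\cdot39 .
\end{equation}
This is the member $\nu=-3$ of the family~\eqref{eq:family}. It fails only because $D/\dim(Y_-)=10/\sqrt{13}$ is not an algebraic integer. As $13$ divides $\delta^2=1300$ exactly once, Theorem~\ref{thm:tame} also excludes this ring.

\begin{thebibliography}{99}

\bibitem{Ba} P.~Bantay, The Frobenius--Schur indicator in conformal field theory, \emph{Phys. Lett. B} 394 (1997), 87--88.

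\bibitem{BF} R.~Brauer and K.~A.~Fowler, On groups of even order, \emph{Ann. of Math.} 62 (1955), 565--583.

\bibitem{BNRW} P.~Bruillard, S.-H.~Ng, E.~C.~Rowell and Z.~Wang, Rank-finiteness for modular categories, \emph{J. Amer. Math. Soc.} 29 (2016), 857--881.

\bibitem{DLN} C.~Dong, X.~Lin and S.-H.~Ng, Congruence property in conformal field theory, \emph{Algebra Number Theory} 9 (2015), 2121--2166.

\bibitem{EIP} C.~Edie-Michell, M.~Izumi and D.~Penneys, Classification of $\Z/2\Z$-quadratic unitary fusion categories, arXiv:2108.01564.

\bibitem{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik, On fusion categories, \emph{Ann. of Math.} 162 (2005), 581--642.

\bibitem{EG} D.~E.~Evans and T.~Gannon, The exoticness and realisability of twisted Haagerup--Izumi modular data, \emph{Comm. Math. Phys.} 307 (2011), 463--512.

\bibitem{GSY} T.~Gannon, A.~Schopieray and H.~Yadav, On Haagerup--Izumi fusion categories, arXiv:2609.25185.

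\bibitem{Iz01} M.~Izumi, The structure of sectors associated with Longo--Rehren inclusions II. Examples, \emph{Rev. Math. Phys.} 13 (2001), 603--674.

\bibitem{Iz18} M.~Izumi, The classification of $3^n$ subfactors and related fusion categories, \emph{Quantum Topol.} 9 (2018), 473--562.

\bibitem{La} H.~K.~Larson, Pseudo-unitary non-self-dual fusion categories of rank 4, \emph{J. Algebra} 415 (2014), 184--213.

\bibitem{MSY} Y.~Meng, A.~Schopieray and Z.~Yu, Fusion categories of prime global dimension, arXiv:2612.46733.

\bibitem{MY} Y.~Meng and Z.~Yu, The multiplicity bound for near-group fusion categories of type $\Z/4\Z+k$, arXiv:2611.12191.

\bibitem{NS07} S.-H.~Ng and P.~Schauenburg, Frobenius--Schur indicators and exponents of spherical categories, \emph{Adv. Math.} 211 (2007), 34--71.

\bibitem{NS10} S.-H.~Ng and P.~Schauenburg, Congruence subgroups and generalized Frobenius--Schur indicators, \emph{Comm. Math. Phys.} 300 (2010), 1--46.

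\bibitem{Os03} V.~Ostrik, Fusion categories of rank 2, \emph{Math. Res. Lett.} 10 (2003), 177--183.

\bibitem{Os15} V.~Ostrik, Pivotal fusion categories of rank 3, \emph{Mosc. Math. J.} 15 (2015), 373--396.

\bibitem{Sch} A.~Schopieray, The dimension block of a spherical fusion category, arXiv:2609.35287.

\bibitem{SWY} A.~Schopieray, Y.~Wang and Z.~Yu, Stretched near-groups, arXiv:2611.11240.

\bibitem{Th} J.~Thornton, \emph{Generalized near-group categories}, Ph.D. thesis, University of Oregon, 2012.

\end{thebibliography}

\end{document}
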